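\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Pu}{\mathcal{P}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Lifting braids over $\RP^2$ in every degree]{Lifting braids over $\RP^2$ in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every mapping class of a closed connected non-orientable surface lifts from $\RP^2$ with respect to any simple branched cover of degree $d\geq 3$. This was known for $d\geq 5$, and it fails for $d=2$ unless the surface is the Klein bottle. We also allow arbitrary ramification: among covers having a disk with three simple branch points of equal monodromy, we characterize those for which every mapping class is a lift. As an application, we find exactly the degrees $d\geq 3$ in which a Lefschetz fibration with closed non-orientable fiber, over a surface $B$ with boundary, factors through a simple cover of $B\times\RP^2$ branched over a braided surface.
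\end{abstract}

\maketitle

\section{Introduction}

Given a branched cover $p\colon F\to Y$ between closed connected surfaces, call a homeomorphism $\phi$ of $F$ a \textsl{lift} if $p\circ\phi=h\circ p$ for some homeomorphism $h$ of $Y$. The classes of lifts form a subgroup $\G(p)$ of the mapping class group $\M(F)$. Hilden \cite{Hilden} and Berstein--Edmonds \cite{BE} proved that every mapping class is a lift when $Y=S^2$ and $p$ is simple of degree at least three. Bais, Morgan and Zuddas \cite[Theorem 1]{BMZ} recently reached the same conclusion for $Y=\RP^2$ and $F$ non-orientable, in degree at least five. Our first result settles all degrees.

\begin{thm}\label{thm:simple}
Let $F$ be a closed connected non-orientable surface of genus $g$, and let $p\colon F\to\RP^2$ be a simple branched cover of degree $d$. If $d\geq 3$ or $g\leq 2$, then $\G(p)=\M(F)$. In the remaining cases, namely $d=2$ and $g\geq 4$, the index of $\G(p)$ in $\M(F)$ is infinite.
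\end{thm}

Thus the lifting homomorphism $\lambda_p$ of \cite{BMZ} is onto in the same range of degrees as over the sphere.

Most branch points need not be simple for this to hold. A \textsl{handle} of $p$ is a disk in the base containing exactly three branch points, all simple, whose meridians in the disk have the same monodromy. Every $d$-fold cover with at least $2d-1$ simple branch points has a handle (Lemma \ref{lem:handle}). We say that $p$ is \textsl{coprime} if the local degrees at the points of each fiber have greatest common divisor $1$.

\begin{thm}\label{thm:general}
Let $F$ be a closed connected non-orientable surface and let $p\colon F\to\RP^2$ be a branched cover, not necessarily simple, that has a handle. Then $\G(p)=\M(F)$ if and only if $p=r\circ p'$, where $r\colon\RP^2\to\RP^2$ is a branched cover, possibly of degree one, and $p'\colon F\to\RP^2$ is a coprime branched cover of degree $k\geq 3$ with monodromy group $S_k$.
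\end{thm}

In particular, if $p$ has a handle, degree $d\geq3$ and monodromy group $S_d$, then every mapping class is a lift exactly when $p$ is coprime. The statement becomes false if the handle hypothesis is deleted (Remark \ref{rmk:nohandle}), and we do not classify non-simple covers without a handle.

Our application concerns Lefschetz fibrations. Let $m(\Sigma)$ be the least degree of a simple branched cover $\Sigma\to\RP^2$. Writing $N_g$ and $\Sigma_h$ for the closed non-orientable and orientable surfaces of genus $g$ and $h$, we have
\[m(\RP^2)=1,\quad m(S^2)=m(N_{2h})=2,\quad m(N_{2h+1})=3,\quad m(\Sigma_h)=4\qquad(h\geq1).\]

\begin{thm}\label{thm:lef}
Let $f\colon X\to B$ be a Lefschetz fibration with closed connected non-orientable regular fiber $F$, over a compact connected surface with $\partial B\neq\emptyset$. Let $d\geq3$ with $d\equiv\chi(F)\pmod 2$. The following are equivalent.
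\begin{enumerate}
\item[(i)] $f=\pi_B\circ p$ for a simple $d$-fold cover $p\colon X\to B\times\RP^2$ branched over a surface braided over $B$.
\item[(ii)] Whenever a vanishing cycle of $f$ splits $F$ as $F_1\#F_2$, we have $m(F_1)+m(F_2)\leq d$.
\end{enumerate}
\end{thm}

Condition (ii) always holds for $d\geq 6$, which recovers \cite[Theorem 2]{BMZ}. It fails for $d=5$ and a vanishing cycle of type $\Sigma_1\#N_3$, so their bound is sharp in general. If no vanishing cycle separates, degree $3$ or $4$ suffices, according to parity.

\subsubsection*{Proof strategies}
Two branch points of a handle support an annulus in $F$, which we call a tube. Surgering it gives a cover $q\colon F_c\to\RP^2$ and two marked points in one fiber. Carrying the tube around $\RP^2$ produces lifts, which act on $F_c$ by dragging the marked points while keeping them in a common fiber. The main step, Proposition \ref{prop:key}, shows that this constraint costs almost nothing: every two-strand braid on $F_c$ that is compatible with the tube can be dragged in this way. These lifts, together with two Dehn twists coming from the handle, generate $\M(F)$. This gives sufficiency in Theorem \ref{thm:general}, and Theorem \ref{thm:simple} for $d,g\geq3$ follows. Necessity comes from a map to an orbifold fundamental group whose kernel is preserved by all lifts.

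\subsubsection*{Historical note}
The proof in \cite{BMZ} realizes Chillingworth's twist generators \cite{Chill} one at a time on diagrams, and the stabilizations needed there lead to the bound $d\geq5$. We do not use their lifting theorem, but like them we use the classification of Gabai--Kazez \cite{GK} to pass between simple covers of equal degree. Moving a pair of branch points with equal monodromy is a classical device for proving that Hurwitz spaces are connected; see \cite{BE,GHS}. Proposition \ref{prop:key} is in the spirit of the Lefschetz theorems for fundamental groups of curves on surfaces \cite{Nori}, although its proof is elementary. The factorization of Lefschetz fibrations is due to Loi--Piergallini \cite{LP} in the orientable case and to \cite{BMZ} in the non-orientable case. The constructions in our last two sections are theirs; what is new there is the exact range of degrees.

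\subsubsection*{Outline}
Sections \ref{sec:covers} and \ref{sec:mcg} contain the facts we need on branched covers and on mapping class groups. Section \ref{sec:pairs} studies pairs of points in a fiber, and Section \ref{sec:lift} turns their motions into lifts. Theorems \ref{thm:simple} and \ref{thm:general} are proved in Section \ref{sec:surj}. Section \ref{sec:half} decides which curves arise from liftable half twists, and Section \ref{sec:lef} proves Theorem \ref{thm:lef}.

\section{Branched covers}\label{sec:covers}

We write $B_p$ for the branch set of a $d$-fold branched cover $p$. A branch point is \textsl{simple} if its fiber has $d-1$ points, and $p$ is simple if all its branch points are. We work with homeomorphisms of surfaces. For simple covers one may equally use diffeomorphisms: isotope $h$, relative to $B_p$, to a diffeomorphism that is an isometry in standard charts at the branch points, and lift the isotopy.

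A cover $p\colon F\to\RP^2$ is described by a representation in $S_d$ of
\[\pi_1(\RP^2\setminus B_p)=\langle\mu_1,\dots,\mu_n,\ell\mid \ell^2=\mu_1\cdots\mu_n\rangle,\]
whose image is the \textsl{monodromy group}. If $p$ is simple, then $n=d-\chi(F)$ is even, so $d\equiv\chi(F)\pmod2$. Since $p^*w_1(\RP^2)=w_1(F)$, the surface $F$ is orientable exactly when $p$ factors through $S^2$. This cannot happen if $d\geq3$ and the monodromy group is $S_d$.

\begin{theorem}[Gabai--Kazez {\cite[Theorem 1.1]{GK}}]\label{thm:GK}
If $F$ is closed, connected and non-orientable, any two simple branched covers $F\to\RP^2$ of the same degree are equivalent, that is, they differ by homeomorphisms of $F$ and of $\RP^2$.
\end{theorem}

Equivalent covers have conjugate groups $\G(p)$, so one model suffices for each genus and degree.

\begin{example}\label{ex:model}
A permutation of $d$ letters with $\nu$ cycles is a product of $d+\nu-2$ transpositions generating $S_d$: factor each cycle, then join the cycles by pairs of equal transpositions. For $d\geq2$, send $\ell$ to a $d$-cycle and factor its square in this way. We obtain a simple cover by $N_1$ if $d$ is odd, and by $N_2$ if $d$ is even. Replacing one transposition by $2h+1$ copies of itself raises the genus by $2h$. Hence $N_g$ has a simple $d$-fold cover of $\RP^2$ with monodromy group $S_d$ whenever $d\geq2$ and $d\equiv g\pmod 2$, and this cover has a handle if $g\geq3$.

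For an orientable surface, compose $S^2\to\RP^2$ with a simple cover of $S^2$ whose branch set has no antipodal pairs. This justifies the values of $m$ in the introduction, and shows that $\Sigma$ has simple covers of $\RP^2$ precisely in the degrees $m(\Sigma),m(\Sigma)+2,\dots$
\end{example}

\begin{lemma}\label{lem:handle}
A $d$-fold branched cover with at least $2d-1$ simple branch points has a handle.
\end{lemma}

\begin{proof}
Take a disk $\Delta$ containing the simple branch points and no others. A planar component of its preimage, of degree $k$, has at most $k$ boundary circles and hence at most $2k-2$ ramification points. So some component $W$ has genus $h>0$. Connected simple covers of a disk are classified by the degree, the number of branch points and the conjugacy class of the boundary monodromy \cite[Theorem A]{MP}. Factor the boundary monodromy of $W$ as in Example \ref{ex:model} and replace one transposition by $2h+1$ copies. The resulting cover is equivalent to $W\to\Delta$ and has a handle. We may narrow this handle so that it misses the branch points coming from other components.
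\end{proof}

\begin{definition}\label{def:tube}
Let $V$ be a disk containing exactly two branch points of $p\colon F\to Y$, both simple. If $p^{-1}(V)$ has an annular component $A$, we call $A$ a \textsl{tube}. It is a double cover of $V$, and its \textsl{core} $c$ is the preimage in $A$ of an arc in $V$ joining the branch points. To \textsl{remove} the tube is to replace $A$ by two copies $V_1,V_2$ of $V$. This gives a cover $q\colon F_c\to Y$ of the same degree, unbranched over $V$, where $F_c$ is the result of surgery on $c$. Conversely, a tube can be \textsl{added} at any two distinct points of a regular fiber.
\end{definition}

The half twist along the arc lifts to a Dehn twist $t_c$, so $t_c\in\G(p)$.

Let $M$ be a compact connected surface, $B\subset\Int M$ a finite set and $y\in M\setminus B$. A \textsl{lasso} around $b\in B$, based at $y$, is a closed disk $D\subset M$ such that $y\in\partial D$, $D\cap B=\{b\}\subset\Int D$ and $D\cap\partial M\subset\{y\}$. The following is a standard finger move argument.

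\begin{lemma}\label{lem:lasso}
If $y\in\partial M$, the boundaries of the lassos around $b$ generate the normal closure of a meridian of $b$ in $\pi_1(M\setminus B,y)$.
\end{lemma}

\begin{proof}
The normal closure is generated by the loops $\mu_\gamma$ that follow a generically immersed arc $\gamma\colon[0,1]\to M$ from $y$ to $b$, circle $b$, and return. We induct on the number of double points of $\gamma$. If there are none, $\mu_\gamma$ is represented by the boundary of a lasso. Otherwise choose $t_1<t_2$ with $\gamma(t_1)=\gamma(t_2)$ and $t_2$ maximal. Push the strand through $\gamma(t_1)$ along $\gamma[t_2,1]$ and over $b$, obtaining an arc $\gamma'$. Let $\gamma''$ be $\gamma[0,t_1]$ followed by $\gamma[t_2,1]$. Both $\gamma'$ and $\gamma''$ have fewer double points than $\gamma$, and $\mu_\gamma$ is the conjugate of $\mu_{\gamma'}^{\pm1}$ by $\mu_{\gamma''}^{\pm1}$.
\end{proof}

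\section{The mapping class group of a non-orientable surface}\label{sec:mcg}

View $N_g$ as a sphere with $g$ crosscaps in a row. Let $\alpha_1,\dots,\alpha_{g-1}$ be the standard chain of two-sided curves, where $\alpha_i$ passes through crosscaps $i$ and $i+1$. For $g\geq4$, let $\beta$ be the standard curve through the first four crosscaps. It bounds a pair of pants together with $\alpha_1$ and $\alpha_3$. Let $u$ be the transposition of the first two crosscaps. It preserves $\alpha_1$ and is supported in a one-holed Klein bottle, which $\alpha_1$ cuts into a pair of pants. We use the following form of the generating sets of Lickorish \cite{Lick} and Chillingworth \cite{Chill}.

\begin{theorem}[see {\cite[Section 3]{PS}}]\label{thm:gens}
For $g\geq2$, the group $\M(N_g)$ is generated by $u$, the twists $t_{\alpha_1},\dots,t_{\alpha_{g-1}}$ and, if $g\geq4$, the twist $t_\beta$.
\end{theorem}

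Let $c\subset F$ be a two-sided non-separating simple closed curve. We regard $F_c$ as obtained by cutting along $c$ and collapsing the two new circles to points $x_1,x_2$. An orientation of a neighborhood of $c$ gives local orientations $o_1,o_2$ at these points. A homeomorphism $\psi$ of $F$ preserving $c$ induces a homeomorphism $\psi_c$ of $(F_c,\{x_1,x_2\})$. We use three standard facts about cutting (compare \cite[Section 3.6]{FM}).
\begin{enumerate}
\item[(C1)] If $\psi_c$ is isotopic to the identity relative to $x_1,x_2$, then $[\psi]$ is a power of $t_c$.
\item[(C2)] Up to isotopy relative to $x_1,x_2$, the induced homeomorphisms are those taking $\{o_1,o_2\}$ to itself or to $\{-o_1,-o_2\}$.
\item[(C3)] A simple closed curve crossing $c$ once gives an arc from $x_1$ to $x_2$, whose isotopy class determines the curve up to isotopy and powers of $t_c$. The curve is two-sided exactly when the arc transports $o_1$ to $o_2$.
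\end{enumerate}

\begin{definition}
Let $\Pu(c)\subset\M(F)$ be the group of classes of homeomorphisms $\psi$ that preserve $c$ and for which $\psi_c$ is isotopic to the identity of $F_c$. The isotopy is allowed to move $x_1$ and $x_2$.
\end{definition}

Both $t_{\alpha_1}$ and $u$ lie in $\Pu(\alpha_1)$, because they induce homeomorphisms supported in disks. In particular $\Pu(\alpha_1)=\M(N_2)$ when $g=2$.

\begin{proposition}\label{prop:generate}
Let $F=N_g$ with $g\geq3$, and let $c,e$ be two-sided simple closed curves crossing once. Then $\Pu(c)$ and $t_e$ generate $\M(F)$.
\end{proposition}

\begin{proof}
A neighborhood of $c\cup e$ is a one-holed torus, whose complement is non-orientable. So we may assume $c=\alpha_1$. Let $G$ be the group generated by $\Pu(c)$ and $t_e$.

Let $e'$ be any two-sided curve crossing $c$ once. Some homeomorphism of $F_c$ isotopic to the identity fixes $x_1,x_2$ and takes the arc of $e$ to the arc of $e'$. Both arcs transport $o_1$ to $o_2$, so this homeomorphism satisfies (C2). By (C3), an element of $\Pu(c)$ takes $e$ to $e'$. Hence $t_{e'}\in G$, and in particular $t_{\alpha_2}\in G$.

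For $i\geq3$, the curve $e'=t_{\alpha_{i-1}}\cdots t_{\alpha_3}(\alpha_2)$ crosses each of $c$ and $\alpha_i$ once (take $e'=\alpha_2$ if $i=3$). The curve $e''=t_{\alpha_i}(e')$ also crosses $c$ once, so $t_{e'},t_{e''}\in G$. By the braid relation, one of $t_{e'}^{\pm1}$ takes $e''$ to $\alpha_i$. Thus $t_{\alpha_i}\in G$.

Finally, $\beta$ and $\alpha_3$ cobound an annulus in $F_c$, so $t_\beta t_{\alpha_3}^{\pm1}\in\Pu(c)$ for a suitable sign. All generators in Theorem \ref{thm:gens} now lie in $G$.
\end{proof}

\section{Pairs of points in a fiber}\label{sec:pairs}

For a branched cover $q\colon F_0\to\RP^2$, put
\[C=\{(x_1,x_2)\in F_0\times F_0\mid x_1\neq x_2\},\qquad Z(q)=\{(x_1,x_2)\in C\mid q(x_1)=q(x_2)\notin B_q\}.\]
All homotopies of paths are relative to the endpoints unless we say otherwise. This section is devoted to the following result.

\begin{proposition}\label{prop:key}
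Let $q$ be coprime of degree $d\geq3$, with monodromy group $S_d$ and at least one simple branch point. A path $(\gamma_1,\gamma_2)$ in $C$ with endpoints in $Z(q)$ is homotopic to a path in $Z(q)$ if and only if $q\gamma_1$ and $q\gamma_2$ are homotopic in $\RP^2$.
\end{proposition}

Fix such a cover and a simple branch point $b_0$. The space $Z=Z(q)$ is connected, since $S_d$ is $2$-transitive. Let $E\to C$ be the connected covering space associated with the image of $\pi_1(Z)$, and let $s\colon Z\to E$ be the corresponding section. Call a path with endpoints in $Z$ \textsl{admissible} if it lifts to a path joining the values of $s$ at its endpoints. Equivalently, it is homotopic into $Z$. This notion is unchanged by exchanging the two coordinates.

A point of $F_0$ will also denote the constant path at that point. If $\varepsilon$ and $\delta$ are disjoint paths in $F_0$, then $\varepsilon\times\delta$ is a square in $C$. So if three of its sides are admissible, the fourth is too. We call this the \textsl{square rule}.

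\subsection{One branch point}
Let $D\subset\RP^2$ be a lasso around a branch point, based at $y$, and let $\sigma$ be the monodromy of $\partial D$. The components of $q^{-1}(D)$ are disks, which we call \textsl{polygons}. The \textsl{vertices} of a polygon $P$ are its points over $y$. They form a cycle of $\sigma$, whose length $|P|$ is a local degree of $q$.

\begin{lemma}\label{lem:local}
Let $j\in q^{-1}(y)$, and let $\varepsilon$ be a path in $P\setminus\{j\}$ between vertices of a polygon $P$. Then $(\varepsilon,j)$ and $(j,\varepsilon)$ are admissible.
\end{lemma}

\begin{proof}
It suffices to consider $(\varepsilon,j)$. For distinct polygons $P,P'$, the covering $E$ is trivial over $P\times P'$. For pairs of vertices in $P\times P'$, write $(i,j)\sim(i',j')$ if the values of $s$ lie on the same sheet. Lifting $\partial D$ to $Z$ gives
\begin{equation}\label{eq:shift}
(i,j)\sim(\sigma i,\sigma j).
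\end{equation}
Let $T(P,P')$ be the set of $t\in\Z$ such that $(\sigma^ti,j)\sim(i,j)$ for all vertices $i$ of $P$ and $j$ of $P'$. It is a subgroup containing $|P|$. By \eqref{eq:shift}, it is enough to test the condition on all $i$ and a single $j$. Also $(\sigma^ti,j)\sim(i,\sigma^{-t}j)$, so $T(P,P')=T(P',P)$. The case $j\notin P$ of the lemma amounts to the equality $T(P,P')=\Z$ for all $P\ne P'$.

Suppose first that $D$ surrounds a simple branch point. One of $|P|,|P'|$ equals $1$, so $T(P,P')=\Z$. If $j\in P$, then $P\setminus\{j\}$ is contractible and has at most one vertex, and there is nothing to prove.

Now suppose that $D$ surrounds a non-simple branch point. Let $D_0$ be a lasso around $b_0$, based at $y$, in $\RP^2\setminus\Int D$. Its monodromy transposes two points $k,l$. An arc $\delta$ from $k$ to $l$ in their polygon over $D_0$ will be called a \textsl{bridge}. It meets $q^{-1}(D)$ only at its endpoints. By the simple case, $(i,\delta)$ is admissible for all $i\in q^{-1}(y)\setminus\{k,l\}$.

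The monodromy group over $\RP^2\setminus\Int D$ is still $S_d$. By Lemma \ref{lem:lasso}, the transpositions given by bridges generate the normal closure of a transposition, which is $S_d$. So the graph whose nodes are the polygons over $D$, and whose edges are the bridges, is connected. It has at least two nodes, because $q$ is coprime.

If a bridge $\delta$ joins $k\in P'$ to $l\in P''$ and $P\neq P',P''$, then $E$ is trivial over $P\times\delta$. For every vertex $i$ of $P$, the points $s(i,k)$ and $s(i,l)$ lie on the same sheet. Hence $T(P,P')=T(P,P'')$. In a connected graph, any unordered pair of distinct nodes can be carried to any other by moving one node at a time along an edge to an unoccupied node. (If one node blocks the route of the other, let it complete the route, and move the other into its place.) Therefore all the groups $T(P,P')$ coincide. This common group contains every $|P|$, so it equals $\Z$ by coprimality. The lemma follows for $j\notin P$.

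Finally let $j\in P$. Choose a bridge $\delta$ from a vertex $k$ of $P$ to a point $l\notin P$. If $j=k$, three sides of $\varepsilon\times\delta$ are admissible, and so $(\varepsilon,k)$ is admissible. For general $j$, identify $P\to D$ with $z\mapsto z^{|P|}$ on the unit disk and rotate $j$ to $k$. During the rotation the endpoints of $(\varepsilon,j)$ stay in $Z$, so we are reduced to the case $j=k$.
\end{proof}

\subsection{Keeping one point at the ramification point}
Choose a closed disk $U$ around $b_0$ containing no other branch point. Let $U_0,U_1,\dots,U_{d-2}$ be the components of $q^{-1}(U)$, where $U_0$ contains the ramification point $v$. Let $C_U$ be the disjoint union of $C\cap(U_0\times U_0)$ and the products $U_a\times U_b$ with $a\neq b$.

Each of these pieces meets $Z$ in a connected set. The products are contractible. In a coordinate with $q(z)=z^2$, the first piece meets $Z$ in the set $\{(z,-z)\mid z\neq0\}$, whose inclusion is a homotopy equivalence. Hence $s$ extends uniquely over $C_U$. We extend the notion of admissibility to paths with endpoints in $Z\cup C_U$. All paths in $C_U$ are admissible, and the square rule still holds.

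Put $M=\RP^2\setminus\Int U$.

\begin{lemma}\label{lem:vertex}
Assume $F_0\not\cong\RP^2$. Let $D$ be a lasso in $M$ based at $y\in\partial U$, and let $\varepsilon$ be a path between vertices of a polygon $P$ over $D$. Then $(\varepsilon,v)$ is admissible.
\end{lemma}

\begin{proof}
Let $J=q^{-1}(y)\cap U_0$, a set with two elements. Suppose some $j\in J$ is not an endpoint of $\varepsilon$. Homotope $\varepsilon$ in $P$ so that it misses $j$. Then $(\varepsilon,j)$ is admissible by Lemma \ref{lem:local}, and the square rule lets us slide $j$ radially to $v$. If the endpoints of $\varepsilon$ form the set $J$ but $P$ has a third vertex, homotope $\varepsilon$ through that vertex and apply this argument to each half. So we may assume that $J$ is both the vertex set of $P$ and the set of endpoints of $\varepsilon$.

Fix $y'\in\partial U\setminus\{y\}$ and put $J'=q^{-1}(y')\cap U_0$. We claim that some lasso $D'\subset M$, based at $y'$ and disjoint from $D$, has monodromy not preserving $J'$.

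Thicken $U\cup D$ near $D$ to a disk $\Delta$ with $D\subset\Int\Delta$, with $y'\in\partial\Delta$, and with no further branch points. The monodromy over $\Delta$ preserves $J'$. Let $M'=\RP^2\setminus\Int\Delta$ and $\Gamma'=\pi_1(M'\setminus B_q,y')$, and let $\Gamma'_0$ be the preimage of $2\Z\subset\pi_1(M')=\Z$. By Lemma \ref{lem:lasso}, $\Gamma_0'$ is generated by $\partial\Delta$ and the boundaries of lassos in $M'$. If the claim fails, $\Gamma_0'$ preserves $J'$. The $\Gamma'$-orbit of $J'$ is then $\{J',J''\}$, with both sets preserved by $\Gamma_0'$.

The monodromy group $S_d$ is generated by the image of $\Gamma'$ and the transposition of $J'$. Hence $J'\cup J''$ is the whole fiber, and $d\leq4$. If $d=4$, the partition $\{J',J''\}$ is $S_4$-invariant, which is impossible. If $d=3$, then $\Gamma_0'$ preserves two distinct pairs and so acts trivially. Thus $M'$ contains no branch points, $q$ has exactly two branch points, both simple, and $\chi(F_0)=1$. This contradicts our assumption and proves the claim.

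Write $J'=\{j',j''\}$, where the polygon over $D'$ containing $j'$ has a vertex $l'\notin J'$. Join $j'$ to $l'$ by a path $\varepsilon'$ in that polygon, avoiding $j''$. The points of $J$ and $J'$ alternate on $\partial U_0$. Close up $\varepsilon$ along the half of $\partial U_0$ that contains $j''$, obtaining a loop $\gamma$ based at $j''$ and disjoint from $\varepsilon'$.

The point $l'$ lies in some $U_a$ with $a\neq0$, and $U_a$ is disjoint from $\gamma$. Let $l$ be the point of $U_a$ over $y$. By Lemma \ref{lem:local}, $(\varepsilon,l)$ is admissible. The rest of $\gamma$ lies in $U_0$, so $(\gamma,l)$ is admissible, and hence so is $(\gamma,l')$. The path $(j'',\varepsilon')$ is admissible by Lemma \ref{lem:local} as well. The square rule for $\gamma\times\varepsilon'$ shows that $(\gamma,j')$ is admissible. Sliding $j'$ radially to $v$, we find that $(\gamma,v)$ is admissible, and therefore so is $(\varepsilon,v)$.
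\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
The condition is clearly necessary. The loops satisfying it form a subgroup of $\pi_1(C)$, which has index two because $F_0$ is non-orientable. Since $Z$ is connected, it remains to show that $E\to C$ has degree at most two. Let $E_v\to F_0\setminus\{v\}$ be the restriction of $E$ to the pairs $(x,v)$.

\smallskip
\noindent\textsl{Step 1: $E_v$ is connected.} The second projection $C\to F_0$ is a fiber bundle, so it suffices to show that $\pi_1(Z)\to\pi_1(F_0)$ is onto. The map $Z\to F_0\setminus q^{-1}(B_q)$ is a covering with monodromy group $S_{d-1}$. A small loop around an unramified point over $b_0$ acts as a transposition, and such a point exists since $d\geq3$. Hence the kernel of $\pi_1(F_0\setminus q^{-1}(B_q))\to\pi_1(F_0)$ acts transitively on the fiber of this covering. Surjectivity follows.

\smallskip
\noindent\textsl{Step 2: $E_v$ has a component of degree at most two.} We have the section $s(\,\cdot\,,v)$ over $q^{-1}(U)\setminus\{v\}$. If $F_0\cong\RP^2$, then $\partial U_0$ generates a subgroup of index two in $\pi_1(F_0\setminus\{v\})=\Z$, and we are done.

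Otherwise fix $y\in\partial U$. The group $\Gamma=\pi_1(M\setminus B_q,y)$ acts on the fiber over $y$ of the composite $E_v\to F_0\to\RP^2$. Consider the subset
\[\mathcal S=\{s(x,v)\mid x\in q^{-1}(y)\}\]
of this fiber. Its stabilizer contains $\partial U$, and by Lemma \ref{lem:vertex} it contains the boundary of every lasso in $M$. By Lemma \ref{lem:lasso}, the stabilizer contains the preimage of $2\Z\subset\pi_1(M)$. So $\mathcal S$ has at most two translates, and their union is a $\Gamma$-invariant set with at most two points over each $x\in q^{-1}(y)$. This gives a subcovering of degree at most two over $q^{-1}(M\setminus B_q)$. That surface is connected and its fundamental group maps onto $\pi_1(F_0\setminus\{v\})$, which completes the proof.
\end{proof}

\section{Lifting homomorphism}\label{sec:lift}

Every homeomorphism of $\RP^2$ is isotopic to the identity, so one that preserves $B_p$ is represented by a braid. For a simple cover of degree at least three, $\G(p)$ is therefore the image of the lifting homomorphism $\lambda_p$ defined in \cite[Section 5]{BMZ} on the group of liftable braids. In degree two, $\G(p)$ includes both lifts of each liftable braid.

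Let $A$ be a tube of $p\colon F\to\RP^2$ with non-separating core $c$, and let $q\colon F_c\to\RP^2$ be obtained by removing it. We identify the two descriptions of $F_c$ so that $x_i$ is the center of $V_i$. The local orientations $o_1,o_2$ are then pulled back from one orientation of $V$.

\begin{lemma}\label{lem:move}
For every path in $Z(q)$ from $(x_1,x_2)$ to $(x_1,x_2)$ or to $(x_2,x_1)$, there is a lift $\phi$ of a homeomorphism of $\RP^2$ with respect to $p$ such that $\phi(c)=c$ and $\phi_c$ is the end of an isotopy from the identity that drags $(x_1,x_2)$ along this path.
\end{lemma}

\begin{proof}
The path projects to a loop in $\RP^2\setminus B_q$. Drag the center of $V$ along this loop by an isotopy $h_t$ with $h_0=\id$, fixed near $B_q$. Place the two branch points of the tube on a diameter of $V$. We may arrange that $h_1|_V$ is either the identity or the reflection in that diameter.

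Lift $h_t$ to an isotopy $\widetilde h_t$ of $F_c$ starting at the identity. It drags $(x_1,x_2)$ along the given path, and $\widetilde h_1$ preserves $V_1\cup V_2$. The map $h_1|_V$ has two lifts to $A$, both preserving $c$. One preserves each boundary circle and the other exchanges them, so one of the two agrees with $\widetilde h_1$ on $\partial A$. Use it to extend $\widetilde h_1|_{F\setminus\Int A}$ to a lift $\phi$ of $h_1$. The maps $\phi_c$ and $\widetilde h_1$ agree outside $V_1\cup V_2$, so they are isotopic relative to $x_1,x_2$ by the Alexander trick.
\end{proof}

\section{Surjectivity of the lifting homomorphism}\label{sec:surj}

\subsection{Double covers}
Let $\xi_1,\dots,\xi_g\in H_1(N_g;\Z)$ be the classes of the crosscap cores. They generate $H_1(N_g;\Z)$, and we orient them so that the crosscap transpositions permute them and $[\alpha_1]=\xi_1+\xi_2$.

\begin{proposition}\label{prop:double}
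If $p\colon N_g\to\RP^2$ is a double branched cover and $g\geq4$, then $\G(p)$ has infinite index.
\end{proposition}

\begin{proof}
Every lift commutes with the deck involution $\iota$. Let $\gamma$ bound the one-holed Klein bottle containing the first two crosscaps. It bounds neither a disk nor a M\"obius band. If the index were finite, a non-zero power of $t_\gamma$ would commute with $\iota$. Two such curves whose twists have a common non-zero power are isotopic \cite{Stukow}, so $\iota(\gamma)$ would be isotopic to $\gamma$. With $\Z_2$ coefficients, $\iota_*\xi_1$ would then lie in $\langle\xi_1,\xi_2\rangle$ or in $\langle\xi_3,\dots,\xi_g\rangle$.

On the other hand, $p_*\xi_1=[\RP^1]$, so $\xi_1+\iota_*\xi_1=[p^{-1}(\RP^1)]$. This class is dual to $w_1(N_g)$ and equals $\xi_1+\dots+\xi_g$. Hence $\iota_*\xi_1=\xi_2+\dots+\xi_g$, which lies in neither subspace.
\end{proof}

\subsection{Covers with a handle}
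\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $H$ be a handle. One component of $p^{-1}(H)$ is a one-holed torus. Two arcs in $H$, joining its branch points consecutively, give tubes whose cores $c,e$ cross once. Thus $t_c,t_e\in\G(p)$, and $F=N_g$ with $g\geq3$.

Suppose that $p=r\circ p'$ is any factorization into branched covers with $\deg p'\geq2$. Over a branch point of $r$, the fiber of $p$ has at most $\deg p-2$ points. So $r$ is unbranched over $H$. Consequently one component of $r^{-1}(H)$ is a handle of $p'$, with the same torus over it, and the tube with core $c$ is also a tube of $p'$.

\smallskip
\noindent\textsl{Sufficiency.} Let $p=r\circ p'$ be as in the statement. Removing the tube with core $c$ from $p$ and from $p'$ gives covers $q$ and $q'$ with $q=r\circ q'$. The third branch point of the handle remains a simple branch point of $q'$, with the same monodromy as the two that were removed. So $q'$ has monodromy group $S_k$. It is still coprime, and Proposition \ref{prop:key} applies to it.

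Let $\psi$ represent an element of $\Pu(c)$. Let $(\gamma_1,\gamma_2)$ be the path traced by $(x_1,x_2)$ under an isotopy from the identity to $\psi_c$. By (C2), the paths $\gamma_1,\gamma_2$ either both preserve or both reverse the chosen local orientations. These orientations are pulled back by $q'$ from one local orientation of $\RP^2$, so the loops $q'\gamma_1$ and $q'\gamma_2$ are homotopic. Hence $(\gamma_1,\gamma_2)$ is homotopic to a path in $Z(q')$. All but finitely many points of the surface $Z(q')$ lie in $Z(q)$, so we may take this path in $Z(q)$.

Let $\phi$ be the lift given by Lemma \ref{lem:move}. The maps $\phi_c$ and $\psi_c$ are obtained by dragging along homotopic paths, so they are isotopic relative to $x_1,x_2$. By (C1), $[\psi]$ differs from $[\phi]$ by a power of $t_c$. Thus $\Pu(c)\subset\G(p)$, and Proposition \ref{prop:generate} gives $\G(p)=\M(F)$.

\smallskip
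\noindent\textsl{Necessity.} Declare two points of a regular fiber of $p$ equivalent if they are equal or if their transposition belongs to the monodromy group. This is an equivalence relation, invariant under monodromy. Its classes have a common size $k$, and $k\geq2$ because $p$ has a simple branch point. It defines a factorization $p=r\circ p'$, where $p'\colon F\to F'$ has degree $k$ and monodromy group $S_k$. The surface $F'$ is non-orientable, since $F$ is. Every lift with respect to $p$ preserves the relation and so descends to $F'$. Hence $\G(p)\subset\G(p')$.

For $b\in B_{p'}$, let $m_b$ be the greatest common divisor of the local degrees of $p'$ over $b$ if $k\geq3$, and let $m_b=1$ if $k=2$. Let $\Pi$ be the quotient of $\pi_1(F'\setminus B_{p'})$ by the relations $\mu_b^{m_b}=1$, where $\mu_b$ is a meridian of $b$. Since $m_b$ divides each local degree over $b$, the cover induces a homomorphism
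\[\theta\colon\pi_1(F)\longrightarrow\Pi.\]
Its kernel is preserved by $\G(p')$. The meridians of the branch points of the handle are trivial in $\Pi$, so $c\in\ker\theta$. Their normal closure acts transitively on a fiber of $p'$, so $\theta$ is onto.

Now assume $\G(p)=\M(F)$. Then $\ker\theta$ contains the whole $\M(F)$-orbit of $c$, which is the orbit of $\alpha_1$. So the surjection $H_1(F;\Z)\to\Pi^{\mathrm{ab}}$ kills $\xi_i+\xi_j$ for all $i\neq j$. As $g\geq3$, the $\xi_i$ all have the same image, of order at most two. Thus $|\Pi^{\mathrm{ab}}|\leq2$.

Since $\Pi^{\mathrm{ab}}$ maps onto $H_1(F';\Z)$, we get $F'\cong\RP^2$. Then $\Pi$ maps onto
\[\langle\ell,\mu_b\mid\ell^2=\mu_b,\ \mu_b^{m_b}=1\rangle\cong\Z_{2m_b}\]
for each $b$, so every $m_b$ equals $1$. If $k=2$, then $g$ is even and at least $4$, contradicting Proposition \ref{prop:double}. Hence $k\geq3$ and $p'$ is coprime.
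\end{proof}

\begin{remark}\label{rmk:nohandle}
For $d\geq5$, send $\ell$ to $(d{-}1\;\,d)$, $\mu_1$ to $(1\;2\,\cdots\,d{-}1)$ and $\mu_2$ to the inverse of that cycle. This defines a coprime cover $p\colon N_{d-2}\to\RP^2$ with monodromy group $S_d$ and two branch points. The two-strand braid group of $\RP^2$ is finite \cite{vB}, so $\G(p)$ is finite, whereas $\M(N_{d-2})$ is infinite.
\end{remark}

\subsection{Simple covers}
\begin{proof}[Proof of Theorem \ref{thm:simple}]
If $g=1$, the group $\M(F)$ is trivial. This includes the case $d=1$. If $d=2$, then $g$ is even, and Proposition \ref{prop:double} treats $g\geq4$. In the other cases, Theorem \ref{thm:GK} reduces the problem to one cover for each pair $(g,d)$.

For $g\geq3$ and $d\geq3$, take the cover in Example \ref{ex:model}. It has a handle and monodromy group $S_d$. It is coprime because every fiber contains an unramified point. Theorem \ref{thm:general} applies with $r=\id$.

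For $g=2$, the degree $d$ is even. Take a simple cover $S^2\to S^2$ of degree $d/2$ with all branch points in the open upper hemisphere, and compose it with $S^2\to\RP^2$ to get $q$. The equator has trivial monodromy, so each component of $q^{-1}(\RP^1)$ double covers $\RP^1$. Add a tube at two points $x_1,x_2$ that lie in one fiber and on one such component. The pulled-back local orientations at these points disagree on $S^2$. The result is therefore a simple $d$-fold cover $p$ by the Klein bottle, and we may identify the core $c$ of the tube with $\alpha_1$.

The loop $\RP^1$ lifts to a path in $Z(q)$ from $(x_1,x_2)$ to $(x_2,x_1)$. Lemma \ref{lem:move} gives $[\phi]\in\G(p)\cap\Pu(c)$ with $\phi_c$ exchanging $x_1$ and $x_2$. An orientation-preserving homeomorphism of $S^2$ fixing two points is isotopic to the identity relative to them. By (C1), the classes of $\phi$ and $t_c$ generate $\Pu(c)=\M(N_2)$.
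\end{proof}

\section{Dehn twists as lifts of half twists}\label{sec:half}

The liftable half twists of a simple cover are those along arcs that lie under tubes, and they lift to the Dehn twists along the cores. For $d\geq6$, every two-sided curve is isotopic to a core \cite[Section 7]{BMZ}. With Theorem \ref{thm:simple}, the argument given there yields an exact criterion.

\begin{proposition}\label{prop:cores}
Let $F$ be closed, connected and non-orientable, and let $p\colon F\to\RP^2$ be simple of degree $d\geq3$. A two-sided simple closed curve $c$ is isotopic to the core of a tube if and only if it is non-separating, or it splits $F$ as $F_1\#F_2$ with $m(F_1)+m(F_2)\leq d$.
\end{proposition}

\begin{proof}
Removing a tube with separating core gives simple covers $F_i\to\RP^2$ whose degrees add up to $d$. This proves necessity.

For sufficiency, we first construct a simple $d$-fold cover $q\colon F_c\to\RP^2$, using Example \ref{ex:model} and the congruence $\chi(F_c)\equiv d\pmod2$. If $c$ is non-separating, $q$ exists because $m(F_c)\leq4$ and $m(F_c)\equiv d\pmod 2$. If $c$ separates, the number $d-m(F_1)-m(F_2)$ is even and non-negative. In that case take a disjoint union of covers with disjoint branch sets.

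Now add a tube to $q$. If $F_c$ is disconnected, let the tube join its components. If $F_c$ is connected and orientable, use two points of a fiber at which the pulled-back local orientations disagree; they are the ends of a lift of a one-sided loop. If $F_c$ is connected and non-orientable, use any two points of a regular fiber. By the classification of surfaces, the new total space and the core of the tube form a pair homeomorphic to $(F,c)$.

By Theorem \ref{thm:GK}, $p$ itself has a tube with core $\phi(c)$ for some homeomorphism $\phi$ of $F$. By Theorem \ref{thm:simple}, $\phi^{-1}$ is isotopic to a lift, and lifts carry tubes to tubes.
\end{proof}

\section{Factorizing Lefschetz fibrations through branched covers}\label{sec:lef}

We follow the conventions of \cite[Sections 8 and 9]{BMZ}. No orientation conditions are imposed at the critical points of a Lefschetz fibration. A properly embedded surface $S\subset B\times\RP^2$ is \textsl{braided over $B$} if $\pi_B|_S$ is a simple branched cover, and the critical points of $\pi_B|_S$ are its \textsl{twist points}.

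Near a twist point there are fibered coordinates $(z,w)$ in which $\pi_B(z,w)=z$ and $S=\{w^2=z\}$. A simple cover branched over $S$ consists locally of trivial sheets and the double cover
\begin{equation}\label{eq:model}
\{(z,w,\zeta)\mid \zeta^2=w^2-z\}\longrightarrow\{(z,w)\}.
\end{equation}
On this double cover $z=w^2-\zeta^2$ has a Lefschetz critical point. Its vanishing cycle is the core of the tube over the segment joining the two square roots of $z$. All critical points of $\pi_B\circ p$ arise in this way; see \cite[Proposition 1]{LP} and \cite[Section 10]{BMZ}.

\begin{proof}[Proof of Theorem \ref{thm:lef}]
Assume (i). By the local model, each vanishing cycle is the core of a tube for the restriction of $p$ to a nearby regular fiber. This restriction is a simple $d$-fold cover of $\RP^2$, so Proposition \ref{prop:cores} gives (ii).

Assume (ii), and choose a simple $d$-fold cover $q\colon F\to\RP^2$. Then $\G(q)=\M(F)$ by Theorem \ref{thm:simple}, and every vanishing cycle is isotopic to the core of a tube of $q$ by Proposition \ref{prop:cores}. These are the two properties needed for the construction in \cite[Proposition 2]{LP} and \cite[Section 10]{BMZ}, which we recall.

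Decompose $B$ into a disk $B_0$, some disks $B_i$ each containing one critical value and attached to $B_0$ along an arc, and some bands. Over $B_0$ use $\id\times q$. Over $B_i$, let $V$ be the disk under a tube whose core is the corresponding vanishing cycle. Replace the product of this tube with $B_i$ by the model \eqref{eq:model} over $B_i\times V$, and keep the product cover elsewhere. Conjugating the coordinate $w$ reverses the direction of the twist, so either direction can be obtained. A Lefschetz fibration over a disk with one critical point is determined by its vanishing cycle and this direction. We have thus recovered $f$ over $B_i$.

For each band, isotope the gluing diffeomorphism of $F$ to the lift of a diffeomorphism $h$ of $(\RP^2,B_q)$. Glue the covers by this lift and the bases by $h$. Each $h$ is isotopic to the identity of $\RP^2$, so the resulting $\RP^2$-bundle over $B$ is trivial. This gives the cover required in (i).
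\end{proof}

\begin{remark}
The hypothesis $\partial B\neq\emptyset$ cannot be omitted. Any branched cover $X$ of $S^2\times\RP^2$ has $w_1(X)^3=0$. But let $X$ be the projectivization of the non-trivial rank three real vector bundle $\eta$ over $S^2$. Then $w_1(X)$ is the tautological class $x$, and $x^3=w_2(\eta)x\neq0$. This $\RP^2$-bundle therefore has no factorization in any degree.
\end{remark}

\end{document}
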